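\documentclass[twocolumn,pra,aps]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\ket}[1]{\left|#1\right\rangle}
\newcommand{\bra}[1]{\left\langle #1\right|}
\begin{document}

\title{Exactly unidirectional quantum optics in photonic sawtooth lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An emitter coupled to one site of a flux-threaded sawtooth lattice is known to radiate almost unidirectionally, at weak coupling and in a corner of parameter space. Here we make this directionality exact. For the static lattice we obtain the directionality ratio in closed form and find a frequency where it equals one for any ratio of the hoppings. We then show that pulsing the hoppings, with the same geometry and the same constant point-like coupling, cancels the backward field at all times, for every emitter frequency and coupling strength. Any number of emitters then form an exactly cascaded system, with no Markov approximation. Finally, we prove that no lossless, finite-range, periodic one-dimensional lattice can do this if it is static or modulated with finitely many harmonics. In such lattices, even with giant atoms, perfect directionality occurs only at isolated frequencies and is lost at any finite coupling.
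\end{abstract}

\maketitle

\emph{Introduction.- } Quantum emitters (QEs) that radiate in only one direction form cascaded systems~\cite{cascade}, which are the basis of many proposals for quantum networks and many-body physics~\cite{lodahl}. S\'anchez-Burillo \emph{et al.}~\cite{saw} showed that directional emission needs neither polarization nor extended emitters: it suffices to attach a QE to one tooth of a sawtooth lattice with a synthetic flux. The directionality they found is quasi-perfect. It approaches one in the Markovian regime, for weakly attached teeth, a flux near $\pi/2$, and a QE close to the resonator frequency.

Later work has followed several routes. Point-like QEs in a Hofstadter ladder also approach full directionality in a limit of the Markovian regime~\cite{ladder}, and giant atoms have been studied in the sawtooth lattice itself~\cite{du}. Interference between coupling points cancels the backward rate at a chosen frequency~\cite{ramos,guimond}, and four superconducting qubits have recently been cascaded in an experiment~\cite{yang}. Optimized coupling points~\cite{broad} and long-range hoppings~\cite{cheng} have been used to shape the chiral response, and modulated QEs can be chiral at two frequencies at once~\cite{modulated}. In these schemes the cancellation is approximate, or holds at selected frequencies, whereas a photon emitted at finite coupling has a continuous spectrum. One-way interactions can also be induced by loss~\cite{roccati}, at the price of absorbing photons. This leaves open whether a local, lossless, one-dimensional lattice can be an exactly unidirectional bath.

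Our main result is that the sawtooth lattice can, if its hoppings are pulsed. The field upstream of a QE is then identically zero for all frequencies, coupling strengths, and photon numbers. We also prove that every finite-range lattice that is static or analytically modulated falls short of this, and we find the optimal working point of the static sawtooth. Our construction borrows the counter-propagating channels created by alternating swaps~\cite{kitagawa,budich}, an idea related to switched delay lines~\cite{biedka}. Those two channels visit the same resonators, so a QE attached to one resonator sees both. The new ingredient is a tooth that stays dark to one channel throughout the swap.

\emph{Model and implementation.- } The bath has backbone modes $a_n$ and teeth $b_n$, with $n\in\mathbb Z$. In the frame of the resonator frequency, and with $\hbar=1$,
\begin{align}\label{eq:HST}
H_\text{ST}=-\sum_n\big[&J_n a_n^\dagger a_{n+1}+K_n a_n^\dagger b_n\nonumber\\
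&+K_n' e^{-i\phi}a_{n+1}^\dagger b_n+\text{H.c.}\big].
\end{align}
The lattice of Ref.~\cite{saw} has constant $J_n=J$ and $K_n=K_n'=K$, called $J_{AA}$ and $J_{AB}$ there. We refer to $b_n$ together with any QEs attached to it as node $n$. The full Hamiltonian is $H=H_\text{ST}+\sum_n h_n$, where $h_n$ acts only on node $n$. For a two-level QE,
\begin{equation}\label{eq:node}
h_n=\Delta\,\sigma_n^\dagger\sigma_n+g\,(\sigma_n^\dagger b_n+\text{H.c.}).
\end{equation}
We write $\gamma_{R/L}(\Delta)$ for the golden-rule rates into right/left-moving modes, and $R=\gamma_R/(\gamma_R+\gamma_L)$. The exact probabilities that the photon of an initially excited QE escapes to the right/left are $P_{R/L}$.

To define the \emph{pulsed} lattice, we fix $\phi=-\pi/2$ and divide time into slots $[s\tau,(s+1)\tau)$. In slot $s$, the triangle $(a_n,b_n,a_{n+1})$ is active if $n-s$ is even. Otherwise its three hoppings are off. In an active triangle the backbone pulse has a fixed area,
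\begin{equation}\label{eq:area}
\theta_n(t)\equiv\int_{s\tau}^{t}J_n(t')\,dt',\qquad \theta_n\big((s+1)\tau\big)=\frac\pi2,
\end{equation}
and the ratio of the other two hoppings follows it,
\begin{equation}\label{eq:lock}
K_n=\lambda_n(t)\cos\theta_n(t),\qquad K_n'=\lambda_n(t)\sin\theta_n(t).
\end{equation}
The real envelopes $J_n(t)$ and $\lambda_n(t)$ are otherwise free. They can be infinitely smooth, and they need not be fast or adiabatic.

The circuit proposed in Ref.~\cite{saw} already generates each hopping with a parametric tone, whose amplitude and phase set those of the hopping~\cite{roushan}. Equations~\eqref{eq:area} and~\eqref{eq:lock} prescribe envelopes for these tones and require no further circuit elements. Square pulses with $J_n/2\pi\approx4$~MHz, the scale of Ref.~\cite{roushan}, give $\tau\approx60$~ns. Below, ``exact'' refers to the model~\eqref{eq:HST}.

\emph{QE in the static lattice: A perfect frequency.- } Define
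\begin{align}
&\Delta_0=2J\cos\phi,\qquad Q=J\Delta-K^2e^{i\phi},\nonumber\\
&W^2=\Delta^2(4J^2-\Delta^2)+4K^2\Delta(\Delta-\Delta_0).\label{eq:W}
\end{align}
Inside the bands, where $W>0$, a QE on a tooth has (Sec.~\ref{sm:static})
\begin{equation}\label{eq:R}
R=\frac12-\frac{JW\sin\phi}{2\sqrt{J^2W^2\sin^2\phi+|Q|^2(\Delta-\Delta_0)^2}}.
\end{equation}
If $\sin2\phi\neq0$, the frequency $\Delta_0$ lies inside a band. There $R$ is exactly $1$ for $\sin\phi<0$ and exactly $0$ for $\sin\phi>0$, \emph{for every} $K/J$. The decay rate is $2g^2JK^2|\sin\phi|/|Q|^2$. Thus neither $K\ll J$ nor $|\phi|\to\pi/2$ is needed.

The reason is that the backbone wave with $k=\pi-\phi$ reaches each tooth along two paths that cancel. It is an eigenmode of frequency $\Delta_0$ with no weight on the teeth. In effect, the tooth performs the two-point interference of Refs.~\cite{ramos,guimond}. Since this happens at one frequency only, a QE with a finite linewidth still emits backwards.

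\emph{QEs in the pulsed lattice: Exact one-way dynamics.- } The pulses enforce a similar cancellation at each instant instead. Equation~\eqref{eq:area} swaps the two ends of every active bond. A backbone photon that starts on an even site therefore advances one site per slot, and one that starts on an odd site retreats. While crossing triangle $n$, they occupy the orthogonal modes
\begin{align}
r_n^\dagger&=\cos\theta_n\,a_n^\dagger+i\sin\theta_n\,a_{n+1}^\dagger,\nonumber\\
l_n^\dagger&=i\sin\theta_n\,a_n^\dagger+\cos\theta_n\,a_{n+1}^\dagger.\label{eq:rl}
\end{align}
The flux supplies the factor $i$ in $r_n^\dagger$. With Eq.~\eqref{eq:lock}, the tooth term of $H_\text{ST}$ becomes $-\lambda_n(r_n^\dagger b_n+\text{H.c.})$, which does not contain $l_n$. In Sec.~\ref{sm:cascade} we deduce the following, for arbitrary node Hamiltonians $h_n(t)$ and any number of excitations.

i) \emph{No reflection.} The left-moving channel is decoupled from all the nodes and from the right-moving channel.

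ii) \emph{Exact cascade.} At all times, the joint state of the nodes $j\le n$ is independent of the Hamiltonians, envelopes $\lambda_j$, and initial state of the nodes $j>n$.

iii) \emph{No backward field.} Suppose that the backbone and the nodes $j<n$ start empty, and that $h_j$ annihilates the empty state for $j<n$. Then
\begin{equation}\label{eq:zero}
\langle a_j^\dagger a_j\rangle(t)=\langle b_j^\dagger b_j\rangle(t)=0\quad\text{for all }j<n,\ t\ge0.
\end{equation}
Not even an evanescent or transient field appears upstream.

Because $h_n$ is arbitrary, these statements survive coherent drives, counter-rotating terms in Eq.~\eqref{eq:node}, nonlinear teeth, and disorder in the node parameters.

We must also check that the QE does radiate. Take the same pulses in all active triangles, so that the drive has period $T=2\tau$. Let $\Lambda(t)=\int_0^t\lambda_0\,dt'$ for $0\le t\le T$, and assume that $\beta=\Lambda(T)$ has $\sin\beta\neq0$. For a single QE with constant $g$ and $\Delta$ we obtain (Sec.~\ref{sm:decay}):

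iv) \emph{Complete emission.} For all $(g,\Delta)$ outside a set of measure zero,
\begin{equation}\label{eq:one}
P_R=1.
\end{equation}
On the exceptional set, part of the excitation may stay in the node, but still $P_L=0$.

At weak coupling, $\gamma_L=0$ and
\begin{align}
\gamma_R(\Delta)&=\frac{g^2|F(\Delta)|^2}{T\,|e^{-i\Delta T}-\cos\beta|^2},\label{eq:rate}\\
F(\Delta)&=\int_0^T\!dt\,e^{-i\Delta t}\big[\sin\Lambda+e^{-i\Delta T}\sin(\beta-\Lambda)\big].\nonumber
\end{align}
This rate vanishes only at isolated frequencies, although it becomes small at large detuning. Strong coupling costs no directionality. For example, take square pulses $J_n=J$, with $\Delta=0$ and $\lambda_n=g=\sqrt2J$. A QE at $n=0$ excited at $t=0$ then places its photon in $a_1$ with certainty at $t=\pi/2J$.

\emph{QEs in general lattices: A no-go theorem.- } One might hope to match this with a better static design, or with a few modulation tones. To rule this out, consider any translation-invariant, Hermitian, one-dimensional hopping model with finite range and finitely many resonators per cell. Let a QE couple to finitely many sites, conserving the number of excitations. Let all frequencies, hoppings, and couplings be constant, or real-analytic in time with a common period. We prove in Secs.~\ref{sm:nogo} and~\ref{sm:finite} that:

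a) \emph{Apart from isolated frequencies, $\gamma_R(\Delta)>0$ if and only if $\gamma_L(\Delta)>0$.}

b) \emph{If $\gamma_R+\gamma_L>0$ on some frequency interval, then $P_R>0$ and $P_L>0$ for every $\Delta$ and every $g\neq0$.} For a modulated system, isolated instants of excitation are excepted.

The theorem covers the lattices of Refs.~\cite{saw,ladder,du,cheng}, giant and modulated atoms in coupled-cavity arrays~\cite{ramos,modulated}, and quantum Hall strips of any finite width. None of them can reach Eq.~\eqref{eq:one}, however it is optimized.

For static lattices, a) is a form of Nielsen--Ninomiya counting~\cite{nn}: a band that rises must also fall. Floquet bands can evade this by winding around the quasienergy zone, and the usual constraint is only that all the windings add up to zero~\cite{kitagawa,bessho}. That would allow a QE to be dark to the bands that wind backwards. The key step of our proof is that, for an analytic drive, the windings of the bands \emph{seen by the QE} add up to zero on their own. This resembles the obstruction to compactly supported states in Chern bands~\cite{dubail}. The pulsed sawtooth escapes because a hopping that is off during an interval is not analytic.

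The construction can also be made minimal. Removing the odd teeth leaves three resonators per cell and preserves i)--iv). With two or fewer, and a constant single-site coupling, a) holds for every piecewise-continuous periodic drive of the lattice (Sec.~\ref{sm:nogo}).

\emph{Conclusions.- } The quasi-perfect chirality of the sawtooth lattice can be made exact. A static lattice achieves this at one frequency in the Markovian limit. A pulsed one achieves it at all frequencies and couplings, which is impossible for any static or analytically modulated finite-range lattice. The price is that the photons carry sidebands spaced by $2\pi/T$, and that Eqs.~\eqref{eq:area} and~\eqref{eq:lock} must be calibrated. By Duhamel's formula, an error of norm $\eta$ in the single-excitation Hamiltonian gives an upstream probability of at most $\eta^2t^2$. We have not determined how small $P_L$ can be made with a fixed number of harmonics.

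\clearpage
\begin{center}\textbf{\large Supplemental Material}\end{center}
\setcounter{equation}{0}
\setcounter{section}{0}
\renewcommand{\thesection}{SM\arabic{section}}
\renewcommand{\theequation}{SM\arabic{equation}}

The sections below contain the derivations: the static rates (Sec.~\ref{sm:static}), the cascade (Sec.~\ref{sm:cascade}), the decay of a single QE (Sec.~\ref{sm:decay}), and the no-go theorem at weak coupling (Sec.~\ref{sm:nogo}) and at finite coupling (Sec.~\ref{sm:finite}).

\section{Directional rates of the static lattice}\label{sm:static}

A Bloch wave $(A,B)e^{ikn}$ of frequency $\Delta$ obeys $NA=fB$ and $\Delta B=f^*A$, where $N=\Delta+2J\cos k$ and $f=-K(1+e^{-i(k+\phi)})$. With $Q=|Q|e^{i\alpha}$, the dispersion relation is
\begin{equation}
D\equiv\Delta N-|f|^2=\Delta^2-2K^2+2|Q|\cos(k+\alpha)=0.
\end{equation}
Expanding $4|Q|^2-(\Delta^2-2K^2)^2$ gives the $W^2$ of Eq.~\eqref{eq:W}. For $W>0$ the roots are $k_\pm=-\alpha\pm q$, with $2|Q|\cos q=2K^2-\Delta^2$ and $2|Q|\sin q=W$.

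The normalized weights are $|A|^2=\Delta/(\Delta+N)$ and $|B|^2=N/(\Delta+N)$. The group velocities are $v_\pm=-\partial_kD/\partial_\Delta D=\pm W/(\Delta+N_\pm)$. Since $\Delta N=|f|^2\ge0$, the right-mover is $k_+$ for $\Delta>0$ and $k_-$ for $\Delta<0$. A QE on a tooth decays into these modes at rates $g^2|B|^2/|v|=g^2|N_\pm|/W$.

Substituting $\cos k_\pm=\cos\alpha\cos q\pm\sin\alpha\sin q$, we find
\begin{align}
N_\pm&=K^2(S\mp JW\sin\phi)/|Q|^2,\\
S&=K^2(\Delta-\Delta_0)+J\Delta(2J-\Delta\cos\phi).
\end{align}
Here $S\propto N_++N_-$ has the sign of $\Delta$, so
\begin{equation}
\gamma_{R/L}=\frac{g^2K^2}{|Q|^2W}\big(|S|\mp JW\sin\phi\big).
\end{equation}
Comparing powers of $\Delta$ verifies the identity
\begin{equation}
S^2=J^2W^2\sin^2\phi+|Q|^2(\Delta-\Delta_0)^2,
\end{equation}
which yields Eq.~\eqref{eq:R}. At $\Delta=\Delta_0$ one has $W=2J^2|\sin2\phi|$, so this frequency is inside a band when $\sin2\phi\neq0$.

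For a QE on the backbone both rates equal $g^2|\Delta|/W$. Reference~\cite{saw} noted this equality and asked whether a symmetry lies behind it. One does. Reflection about $a_0$, followed by complex conjugation and a rephasing of the teeth, leaves the static $H_\text{ST}$ invariant. It exchanges the two halves of the lattice, which are connected only through $a_0$. A diagonal resolvent element is unchanged by conjugating a Hermitian Hamiltonian. The two halves therefore give $a_0$ the same self-energy, and they draw equal fluxes from it.

\section{Exact cascade}\label{sm:cascade}

Let $U_A(t)$ be the evolution generated by the $J_n$ terms alone. Active bonds are disjoint, and on each of them the single-particle propagator is $e^{i\theta_n\sigma_x}$. It maps $a_n^\dagger\to r_n^\dagger$ and $a_{n+1}^\dagger\to l_n^\dagger$. At the end of the slot these modes are $ia_{n+1}^\dagger$ and $ia_n^\dagger$. By induction, for $t$ in slot $s$,
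\begin{equation}\label{eq:belt}
U_Aa_p^\dagger U_A^\dagger=\begin{cases}i^s\,r_{p+s}^\dagger(t),&p\text{ even},\\ i^s\,l_{p-s-1}^\dagger(t),&p\text{ odd}.\end{cases}
\end{equation}
In the interaction picture with respect to $U_A$, even modes thus represent the right-moving channel and odd modes the left-moving one. The nodes are unaffected by $U_A$, so during slot $s$
\begin{equation}\label{eq:HI}
H_I=\sum_jh_j-\!\!\sum_{j-s\text{ even}}\!\!\lambda_j\big[(-i)^sa_{j-s}^\dagger b_j+\text{H.c.}\big].
\end{equation}
No odd mode appears, which proves i).

Equation~\eqref{eq:HI} has the structure of a cascaded collision model~\cite{collision}, here obtained without approximation. The evolution over slot $s$, or over part of it, is a product of commuting unitaries $G_{j,s}$. Each acts on node $j$ and, if $j-s$ is even, on $a_{j-s}$. Only finitely many of them affect a given local observable at a finite time.

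Take $j>j'$ and $s\le s'$. Then $j-s>j'-s'$, so $G_{j,s}$ and $G_{j',s'}$ share no degree of freedom and commute. Every factor with $j>n$ can therefore be moved past all simultaneous or later factors with $j'\le n$. This gives
\begin{equation}\label{eq:factor}
U_I(t)=U_{>n}(t)\,U_{\le n}(t),
\end{equation}
where each factor is the time-ordered product of the $G_{j,s}$ in the indicated range of $j$. An observable $O$ of the nodes $j\le n$ commutes with $U_A$ and with $U_{>n}$. Hence $O(t)=U_{\le n}^\dagger OU_{\le n}$, which contains no operator or parameter of the nodes $j>n$. This proves ii).

For iii), write $U_I=U_{\ge n}U_{<n}$. The second factor leaves the initial state unchanged, since each of its generators annihilates that state. Up to slot $s$, the first factor acts only on nodes $j\ge n$ and on even modes $a_p$ with $p\ge n-s$. All other modes remain in vacuum. By Eq.~\eqref{eq:belt}, the even modes with $p\ge n-s$ are supported on physical sites $j\ge n$. This proves Eq.~\eqref{eq:zero}. Starting in the middle of a slot only shortens the first factors.

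\section{Decay of a single QE}\label{sm:decay}

Place the QE at $n=0$. By ii), the other teeth do not affect its decay. In each period the node meets one new, empty mode, whose one-photon state we call $\ket r$ after absorbing the sign in Eq.~\eqref{eq:HI}. One period is thus described by the $3\times3$ unitary $V$ generated by
\begin{equation}
H_3=\Delta\ket e\!\bra e+\big(g\ket e\!\bra b-\lambda_0(t)\ket r\!\bra b+\text{H.c.}\big).
\end{equation}
Let $M$ be the block of $V$ on $\{\ket e,\ket b\}$, and let $\rho=(V_{re},V_{rb})$. In each period the node amplitudes $x$ become $Mx$, and the amplitude $\rho x$ is sent to the right. Unitarity gives
\begin{equation}\label{eq:balance}
\|x\|^2-\|Mx\|^2=|\rho x|^2.
\end{equation}
If $Mx=\mu x$ with $|\mu|=1$, then $\rho x=\rho Mx=0$. Consequently $M^j\to0$ whenever
\begin{equation}
\Theta(g,\Delta)\equiv\det\begin{pmatrix}\rho\\ \rho M\end{pmatrix}\neq0.
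\end{equation}

The function $\Theta$ is entire in $g$ and $\Delta$. Up to $O(g^2)$ corrections, the Dyson series gives $V_{ee}=e^{-i\Delta T}$, $V_{bb}=\cos\beta$, $V_{rb}=i\sin\beta$, and
\begin{align}
V_{re}&=g\int_0^Tdt\,e^{-i\Delta t}\sin(\beta-\Lambda),\\
V_{be}&=-ig\int_0^Tdt\,e^{-i\Delta t}\cos(\beta-\Lambda).
\end{align}
To the same accuracy,
\begin{equation}\label{eq:comb}
V_{re}(V_{ee}-V_{bb})+V_{rb}V_{be}=gF(\Delta),
\end{equation}
and so $\Theta=-ig\sin\beta\,F(\Delta)+O(g^2)$. Now $F$ is the Fourier transform of a continuous function on $[0,2T]$ that equals $\sin\beta\neq0$ at $t=T$. It is therefore a nonzero entire function, with isolated zeros. Hence $\Theta\not\equiv0$, and the real zeros of $\Theta$ have measure zero. Away from them the node empties completely.

The photon is not trapped further downstream either. From one period to the next, the amplitude on a tooth $j>0$ obeys $y_{m+1}=\cos\beta\,y_m+i\sin\beta\,u_m$, where $u_m$ is the incoming amplitude. The $u_m$ are amplitudes of distinct modes in the state generated by $U_{<j}$, so $\sum_m|u_m|^2\le1$. Thus $u_m\to0$, and $y_m\to0$ because $|\cos\beta|<1$. The population of every fixed site then tends to zero. Together with Eq.~\eqref{eq:zero}, this proves iv).

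For small $g$, the slowly decaying eigenvector of $M$ is $x=(1,V_{be}/(V_{ee}-V_{bb}))+O(g^2)$. Equations~\eqref{eq:balance} and~\eqref{eq:comb} give $1-|\mu|^2=\gamma_RT+O(g^3)$, with $\gamma_R$ as in Eq.~\eqref{eq:rate}.

Finally, let $\Delta=0$ and $\lambda_0=g$ during the first slot. The state $\ket e+\ket r$ is stationary, while $\ket e-\ket r$ changes sign after a time $\pi/(\sqrt2g)$. For $g=\sqrt2J$ this time is $\tau=\pi/2J$, so $\ket e\to\ket r$, as stated in the main text.

\section{No-go theorem for the rates}\label{sm:nogo}

\emph{Bands and rates.} Let $h(k,t)$ be the $m\times m$ Bloch Hamiltonian, and let $v(k,t)\in\mathbb C^m$ be the Fourier transform of the coupling profile of the QE. Both are Laurent polynomials in $z=e^{ik}$, with real-analytic $T$-periodic coefficients. A modulation of the QE frequency is absorbed in the phase of $v$. For a static system $T$ is arbitrary. We write $U(k,t)$ for the propagator of $h$ and set $\Omega=2\pi/T$.

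An analytic family of matrices that is normal for real values of the parameter has analytic eigenvalues and eigenprojections there~\cite{kato}. Hence, for $k\in\mathbb R$,
\begin{equation}
U(k,T)=\sum_\alpha e^{-i\varepsilon_\alpha(k)T}\,\Pi_\alpha(k),
\end{equation}
with analytic $\varepsilon_\alpha$ and $\Pi_\alpha$, and with eigenvalues that are distinct except at isolated $k$. The shift $k\to k+2\pi$ permutes these finitely many branches. So there are an integer $L\ge1$ and integer windings $\nu_\alpha$ such that
\begin{equation}\label{eq:wind}
\varepsilon_\alpha(k+2\pi L)=\varepsilon_\alpha(k)+\nu_\alpha\Omega.
\end{equation}

We call each function $\varepsilon=\varepsilon_\alpha+n\Omega$ a sideband. In the interaction picture, the first-order photon amplitude is $-ig\int dt\,e^{-i\Delta t}U^\dagger v$. The vector $e^{-i\varepsilon_\alpha t}\Pi_\alpha U^\dagger v$ is periodic in $t$, with Fourier coefficients
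\begin{equation}
x_\varepsilon(k)=\frac1T\int_0^Tdt\,e^{-i\varepsilon(k)t}\,\Pi_\alpha(k)U^\dagger(k,t)v(k,t).
\end{equation}
The golden-rule rates are therefore
\begin{equation}\label{eq:golden}
\gamma_{R/L}(\Delta)=g^2\sum_\varepsilon\sum_k\frac{\|x_\varepsilon(k)\|^2}{|\varepsilon'(k)|},
\end{equation}
where $k\in[0,2\pi)$ runs over the solutions of $\varepsilon(k)=\Delta$ with positive/negative slope. We call a sideband \emph{bright} if $x_\varepsilon\not\equiv0$. In that case $x_\varepsilon$, being analytic, has isolated zeros.

Let $d_\alpha$ be the dimension of $\operatorname{span}_n x_{\varepsilon_\alpha+n\Omega}(k)$, which by analyticity is constant away from isolated $k$. Branch $\alpha$ has a bright sideband exactly when $d_\alpha>0$.

\emph{A sum rule.} We claim that
\begin{equation}\label{eq:sum}
\sum_\alpha d_\alpha\nu_\alpha=0.
\end{equation}
Consider the space of modes seen by the QE,
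\begin{equation}
\mathcal V(k)=\operatorname{span}\{U^\dagger(k,t)v(k,t):t\in\mathbb R\}.
\end{equation}
It is invariant under $U(k,T)$, because $U(k,t+T)=U(k,t)U(k,T)$. For generic $k$ it is thus the direct sum of the spaces $\Pi_\alpha\mathcal V$, of dimensions $d_\alpha$, and
\begin{equation}\label{eq:det}
\det U(k,T)\big|_{\mathcal V(k)}=e^{-iT\sum_\alpha d_\alpha\varepsilon_\alpha(k)}.
\end{equation}
We now compute this determinant in a second way. Put $\nabla=\partial_t+ih$, so that $\partial_t^j(U^\dagger v)=U^\dagger\nabla^jv$. Analyticity in $t$ implies, for every real $t$,
\begin{equation}\label{eq:krylov}
U(k,t)\,\mathcal V(k)=\operatorname{span}_{j\ge0}\nabla^jv(k,t).
\end{equation}

Let $\mathbb F$ be the field of quotients of complex-valued, real-analytic, $T$-periodic functions. The entries of $\nabla^jv$ lie in $\mathcal R=\mathbb F[z,z^{-1}]$, which is a principal ideal domain. The span of these vectors over the field $\mathbb F(z)$ is invariant under $\nabla$. By Eq.~\eqref{eq:krylov} its dimension is $d=\sum_\alpha d_\alpha$, and we may assume $d>0$.

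Take the exterior product of $d$ independent vectors $\nabla^jv$, and divide it by the greatest common divisor of its components. The result $\xi$ has coprime components in $\mathcal R$, so B\'ezout's identity provides $c_i\in\mathcal R$ with $\sum_ic_i\xi_i=1$. Extend $\nabla$ to exterior products by the Leibniz rule. Invariance of the span gives $\nabla\xi=\ell\,\xi$ for some $\ell\in\mathbb F(z)$, and then
\begin{equation}
\ell=\sum_ic_i(\nabla\xi)_i\in\mathcal R.
\end{equation}
Thus $\ell$ is a Laurent polynomial in $z$. Its only singularities in $t$ are isolated poles, whose positions do not depend on $k$.

In a narrow strip around the real $t$ axis, $h$ is holomorphic and the finitely many coefficients introduced above are meromorphic. Choose a real $t_0$ that is not one of their poles, and at which the exterior product is not identically zero in $k$. Join $t_0$ to $t_0+T$ by a path $\Gamma$ in the strip that avoids the poles.

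Along $\Gamma$, the vector $y=\exp(-\int_{t_0}^t\ell\,dt')\,\xi$ satisfies $\nabla y=0$. This is the Schr\"odinger equation on the $d$-th exterior power. Its propagator is independent of the path, because $h$ is holomorphic in the strip. Since $\xi$ is periodic, $\xi(k,t_0)$ is an eigenvector of the propagator from $t_0$ to $t_0+T$. That propagator is induced by $U(k,t_0)U(k,T)U^\dagger(k,t_0)$. For generic $k$, $\xi(k,t_0)$ spans the top exterior power of $U(k,t_0)\mathcal V(k)$. Its eigenvalue is therefore the determinant we want:
\begin{equation}
\det U(k,T)\big|_{\mathcal V(k)}=\exp\Big[-\int_\Gamma\ell(e^{ik},t)\,dt\Big].
\end{equation}
The exponent is a trigonometric polynomial in $k$. By continuity, it differs from the exponent in Eq.~\eqref{eq:det} by a constant. Hence $\sum_\alpha d_\alpha\varepsilon_\alpha(k)$ is periodic, which proves Eq.~\eqref{eq:sum}.

\emph{Proof of a).} Let $X$ be the set of values taken by bright sidebands at points where $\varepsilon'=0$ or $x_\varepsilon=0$. A shift of $k$ by $2\pi$ maps bright sidebands to bright sidebands, so it is enough to take $k\in[0,2\pi]$. On this interval each bright sideband contributes finitely many values, and only finitely many sidebands enter a bounded frequency window. So $X$ has finitely many points in any bounded window. For $\Delta\notin X$, Eq.~\eqref{eq:golden} shows that $\gamma_R>0$ ($\gamma_L>0$) exactly when a bright sideband crosses $\Delta$ upwards (downwards) at some real $k$.

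Suppose that a bright sideband crosses $\Delta\notin X$ upwards. If its winding is not positive, Eq.~\eqref{eq:wind} forces it to cross downwards as well. If its winding is positive, Eq.~\eqref{eq:sum} provides another bright sideband with negative winding. That one runs from $+\infty$ to $-\infty$, so it crosses $\Delta$ downwards. In both cases $\gamma_L(\Delta)>0$. The converse is symmetric.

\emph{Small unit cells.} Analyticity in time was used only to show that a bright branch of nonzero winding has a bright partner with winding of the opposite sign. For $m\le2$ and a constant unit vector $v$, this holds for any piecewise-continuous drive. Indeed, $\det U(k,T)=\exp(-i\int_0^T\operatorname{tr}h\,dt)$ does not wind. So $\nu_1\neq0$ requires $m=2$ and two rank-one branches with $\nu_2=-\nu_1$. If the second had no bright sideband, $U^\dagger(k,t)v$ would lie in the range of $\Pi_1$ for all $t$, including $t=0$. It would then be proportional to $v$, giving $U(k,T)v=\exp(-i\int_0^Tv^\dagger hv\,dt)\,v$. This implies $\nu_1=0$, a contradiction.

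\section{No-go theorem at finite coupling}\label{sm:finite}

Under the hypothesis of b), statement a) provides a bright sideband with negative slope on some interval of $k$. Let $\alpha$ be its branch, and let $U_0$ be the free evolution of the bath. Consider normalized packets $\psi(k)=\chi(k)\Pi_\alpha(k)y$, with $y\in\mathbb C^m$ and $\chi$ smooth and supported inside that interval. These packets travel to $-\infty$. Since the sideband is bright, we can choose $\chi$ and $y$ so that
\begin{equation}
w(t)\equiv\langle v(t)|U_0(t)\psi\rangle=\int\frac{dk}{2\pi}\,\chi\,v^\dagger U\,\Pi_\alpha y
\end{equation}
is not identically zero.

The integrand is $e^{-i\varepsilon_\alpha(k)t}$ times a function that is smooth in $k$ and periodic in $t$. As $\varepsilon_\alpha'\neq0$ on its support, two integrations by parts give $w(t)=O(t^{-2})$. Let $\mathcal U(t,t')$ be the full single-excitation propagator. The $t'$ derivative of $\mathcal U(t,t')U_0(t')\psi$ has norm $|g\,w(t')|$, which is integrable (Cook's criterion). Therefore
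\begin{equation}
\Psi(t)=\lim_{t'\to\infty}\mathcal U(t,t')\,U_0(t')\psi
\end{equation}
exists. It solves the full Schr\"odinger equation and approaches $U_0(t)\psi$ at late times.

Put $c(t)=\langle e|\Psi(t)\rangle$. By unitarity, a QE excited at time $t_0$ ends up in the outgoing packet with probability $|c(t_0)|^2$. Thus $P_L\ge|c(t_0)|^2$.

Suppose that $c\equiv0$. The photonic part of $\Psi$ then has no source, so it evolves freely and equals $U_0(t)\psi$. The equation for the QE amplitude becomes $0=i\dot c-\Delta c=g\,w(t)$, a contradiction. Hence $c\not\equiv0$. The Hamiltonian is bounded and analytic in $t$, so $c$ is analytic and its zeros are isolated. It follows that $P_L>0$ for all but isolated $t_0$. In a static system $P_L$ does not depend on $t_0$, so there are no exceptions. The same argument applies to $P_R$, which completes the proof of b).

\end{document}
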